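\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbf P}
\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\h}{\mathsf h}
\newcommand{\YB}{\mathrm{YB}}
\newcommand{\Q}{\mathrm Q}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}
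\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Yang--Baxter algebras as convolution algebras]{Yang--Baxter algebras as convolution algebras:\\ all partial flags and all relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov, Korff and Stroppel realised the action of the five-vertex Yang--Baxter algebra by convolution operators on Grassmannians. We treat the model with any number $m$ of colours and the variety $X$ of $m$-step flags in $\C^N$, in equivariant cohomology and $K$-theory with integer coefficients. Each entry of the monodromy matrix is given by explicit correspondences. These operators generate the whole $\mathrm{GL}_N$-equivariant convolution algebra of $X\times X$ (in $K$-theory up to powers of the determinant), and we determine all relations between them. The result is two finite presentations of the convolution algebra, one of them quadratic. When all $N$ are taken together, only the RTT relations survive: the abstract Yang--Baxter algebra embeds into the product of the convolution algebras. It has a PBW basis, and its graded pieces are dual to the convolution algebras.
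\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Every solution $R$ of the Yang--Baxter equation determines an algebra. Its generators are arranged in a matrix $T(x)$ and its relations are $RTT=TTR$, \cite{FRT}. This is the form in which quantum groups enter the quantum inverse scattering method. Geometry produces quantum groups in another way, by convolution on pairs of partial flags, either over finite fields, \cite{BLM}, or in the equivariant $K$-theory of cotangent bundles, \cite{Va}. Maulik and Okounkov, \cite{MO}, joined the two points of view by constructing $R$ from the attracting sets of torus actions.

If one replaces the cotangent bundle of a Grassmannian by the Grassmannian itself, the $R$-matrix degenerates to that of a five-vertex model. The main theorem of Gorbounov, Korff and Stroppel, \cite{GKS}, says that the corresponding Yang--Baxter algebra acts on the equivariant cohomology of the Grassmannians of $\C^N$ by explicit convolution operators. They also show that it generates a localised Schur algebra when taken together with a companion algebra. Gorbounov, Korff and Mihalcea, \cite{GKM}, extended the main theorem to $K$-theory. Korff and Vasilev, \cite{KV}, proved that on the torus equivariant cohomology of Grassmannians the two algebras have the same image, which is generated by a Clifford algebra. The $R$-matrix with $m$ colours was related to $m$-step flags by Motegi, \cite{Mo}, through Gysin formulas, and by Guo, \cite{Gu}, through the Bethe ansatz. On the geometric side, Arkhipov and Mazin, \cite{AM}, mapped an algebra with Drinfeld type generators onto the complexified $K$-theoretic convolution algebra of $m$-step flags; see also \cite{Hs}.

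None of these results gives a complete set of relations between the entries of the monodromy matrix, even for Grassmannians. Such a set is what one needs in order to identify an algebra defined by generators and relations with a convolution algebra. (For the Yangian, the analogous problem is the subject of \cite{BI}.) We solve this problem for all $m$ and $N$, over $\Z$, in cohomology and in $K$-theory. Write $\YB$ for the Yang--Baxter algebra with $m$ colours and $\cC_N$ for the $\mathrm{GL}_N$-equivariant convolution algebra of pairs of $m$-step flags in $\C^N$.

Our first main result (Theorem~\ref{main}) has three parts. It expresses every entry $T_{ij}(x)$ through correspondences between flags in $\C^N$ and in $\C^{N+1}$; for $m=2$ the corresponding statement is the main theorem of \cite{GKS} and its extension in \cite{GKM}. It then shows that the resulting map $\YB\to\cC_N$ is surjective in cohomology, and surjective up to powers of the determinant in $K$-theory. No companion algebra and no other denominators are needed. Finally it gives generators of the kernel: a degree bound, a highest weight condition, and one completeness relation.

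The completeness relation has degree $2N+1$. In Theorem~\ref{quadratic} we replace it by quadratic relations, at the price of adding the entries of $T(x)^{-1}$ as generators. Thus $\cC_N$ has a finite presentation with relations of degree at most two.

In the last section we let $N$ vary. Theorem~\ref{stable} states that $\YB\to\prod_N\cC_N$ is injective. In other words, the algebra generated by the convolution operators for all $N$ at once is isomorphic to the abstract Yang--Baxter algebra. The proof exchanges the rows and the columns of the lattice. This identifies the degree $k$ part of $\YB$ with the dual of $\cC_k$, and turns surjectivity into injectivity. It also yields a PBW basis of $\YB$.

Three ingredients are borrowed. Our correspondences imitate the stable envelopes of \cite{MO}. The identification of the $R$-matrix with the Weyl group action (Proposition~\ref{weyl}) is known, see \cite{GKS}, \cite{MNS}. Lemma~\ref{inverse} is a form of the solution of the quantum inverse problem, \cite{KMT}, \cite{MT}, \cite{GoKo}. We include proofs in our conventions. Only flag varieties of type $A$ are considered.

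\medskip
\noindent Conventions: We fix $m\ge2$ and $\beta\in\{0,-1\}$, and put $[m]=\{1,\dots,m\}$. The symbol $\h$ means integral cohomology if $\beta=0$ and $K$-theory if $\beta=-1$. We write
\[
x\oplus y=x+y+\beta xy,\qquad \bar x=\frac{-x}{1+\beta x},\qquad x\ominus y=x\oplus\bar y=\frac{x-y}{1+\beta y},
\]
and $\cO=\Z[x,(1+\beta x)^{-1}]$. For $N\ge0$ we set
\[
\Delta=\prod_{a=1}^N(1+\beta t_a),\qquad \bP=\Z[t_1,\dots,t_N][\Delta^{-1}],\qquad \Lambda=\bP^{\fS_N},
\]
and $c(x)=\prod_a(x\ominus t_a)=\Delta^{-1}\prod_a(x-t_a)\in\Lambda[x]$. In cohomology $\Delta=1$. The $\Lambda$-module $\bP$ is free with a basis containing $1$. The symbol $\chi_{a>b}$ is $1$ if $a>b$ and $0$ otherwise, and similarly for other conditions. Unadorned tensor products are over $\Z$.

\section{The vertex model with $m$ colours}

\subsection{The $R$-matrix and the monodromy matrix}
Let $V=\Z^m$ with basis $v_1,\dots,v_m$ and matrix units $E_{ij}$, and let $\Pi$ be the flip of $V\otimes V$. Put
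\[
\theta(v_a\otimes v_b)=\chi_{a>b}\,(v_b\otimes v_a+\beta\,v_a\otimes v_b),\qquad
\check R(x,y)=1+(x\ominus y)\theta,
\]
and $R=\Pi\check R$. With $u=x\ominus y$ this means
\begin{equation}\label{R}
R(x,y)\,v_a\otimes v_b=
\begin{cases}
v_b\otimes v_a&\text{if }a\le b,\\
(1+\beta u)\,v_b\otimes v_a+u\,v_a\otimes v_b&\text{if }a>b.
\end{cases}
\end{equation}
We picture a horizontal line of colour $a$ meeting a vertical line of colour $b$. The lines can always exchange their colours, and they can pass each other if $a>b$. Since $\theta^2=\beta\theta$, we have
\begin{equation}\label{unitary}
R(x,x)=\Pi,\qquad R_{12}(x,y)R_{21}(y,x)=1.
\end{equation}
The Yang--Baxter equation
\[
R_{12}(x,y)R_{13}(x,z)R_{23}(y,z)=R_{23}(y,z)R_{13}(x,z)R_{12}(x,y)
\]
is the transpose of \cite[Theorem 2.1]{Gu}. It also follows from Proposition~\ref{weyl} below. On a tensor power of $V$, we write $\check R_a$ for $\check R$ acting in the factors $a$ and $a+1$.

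Let $\V_N=V^{\otimes N}\otimes\bP$, with the \emph{spin basis} $v_w$ indexed by words $w\in[m]^N$. We write $\one=(1,\dots,1)$.

\begin{definition}
The \emph{monodromy matrix} is the operator
\[
T(x)=R_{0N}(x,t_N)\cdots R_{01}(x,t_1)=\sum_{i,j}E_{ij}\otimes T_{ij}(x)
\]
on $V\otimes\V_N[x]$. We expand $T_{ij}(x)=\sum_rT_{ij}^{(r)}x^r$.
\end{definition}

In $T_{ij}(x)$ the horizontal line enters with colour $j$ and leaves with colour $i$. The degree of $T(x)$ is at most $N$. By \eqref{unitary},
\[
T(x)^{-1}=R_{10}(t_1,x)\cdots R_{N0}(t_N,x)=S(\bar x)
\]
for a matrix polynomial $S$ of degree at most $N$. For words $\bi,\bj\in[m]^k$ we put
\[
T_{\bi\bj}(\bx)=T_{i_1j_1}(x_1)\cdots T_{i_kj_k}(x_k).
\]
These are the entries of $\mathbf T(\bx)=T_1(x_1)\cdots T_k(x_k)$.

\begin{remark}
Let $m=2$ and $\beta=0$. After renaming the colour $2$ as $0$ and replacing $t_a$ by $-t_a$, the operators $T_{22},T_{21},T_{12},T_{11}$ become the operators $A,B,C,D$ of \cite{GKS}.
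\end{remark}

\subsection{Some matrix entries}
Let $e$ be the projection of $\V_N$ onto $\bP v_\one$ along the other spin vectors.

\begin{lemma}\label{vacuum}
We have $T_{ij}^{(N)}=0$ for $i>j$, and $\Delta T_{22}^{(N)}=e$. Moreover $T_{11}(x)e=e$, and $T_{ik}(x)e=\delta_{ik}\,c(x)e$ for $i\ge2$ and all $k$.
\end{lemma}
\begin{proof}
The coefficient of $x$ in $R(x,t)$ is $(1+\beta t)^{-1}\Pi\theta$. This operator kills $v_a\otimes v_b$ unless $a>b$, and it never increases the horizontal colour. So $T^{(N)}$ is upper triangular, and in $T^{(N)}_{22}$ the horizontal line has to pass $N$ lines of colour $1$. Now suppose that all vertical lines enter with colour $1$. A horizontal line which has colour $1$ at some point then keeps it. Hence it can leave with a colour $i\ge2$ only by entering with colour $i$ and passing every vertical line.
\end{proof}

\begin{lemma}\label{inverse}
\begin{enumerate}
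\item For $\bi,\bj\in[m]^N$ the operator $T_{\bi\bj}(t_1,\dots,t_N)$ is the matrix unit which sends $v_\bi$ to $v_\bj$.
\item If $i\ne l$, then $T_{ij}(t_a)S_{kl}(\bar t_a)=0$ for all $a,j,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R_{ab}=R_{ab}(t_a,t_b)$, $B_a=R_{a,a-1}\cdots R_{a1}$ and $C_a=R_{aN}\cdots R_{a,a+1}$. Since $R(t_a,t_a)=\Pi$, we have $T(t_a)=B_a\Pi_{0a}C_a$. Hence
\[
T_{ij}(t_a)=B_aE^{(a)}_{ji}C_a,\qquad S_{kl}(\bar t_a)=C_a^{-1}E^{(a)}_{lk}B_a^{-1},
\]
where $E^{(a)}$ acts in the $a$th factor. This gives (2). For (1) we claim that
\[
T_{i_1j_1}(t_1)\cdots T_{i_aj_a}(t_a)=E^{(1)}_{j_1i_1}\cdots E^{(a)}_{j_ai_a}D_a,\qquad
D_a=\prod_{b=1}^a\bigl(R_{bN}\cdots R_{b,a+1}\bigr),
\]
with $b$ increasing from left to right. Move the factors of $D_a$ which involve the site $a+1$ to the right. By \eqref{unitary} this gives
\[
D_a=D_a'\,R_{1,a+1}\cdots R_{a,a+1}=D'_aB_{a+1}^{-1}.
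\]
Here $D'_a$ does not act at the site $a+1$, and $D'_aC_{a+1}=D_{a+1}$. The claim follows by induction, and $D_N=1$.
\end{proof}

\section{Yang--Baxter algebras and their truncations}

\subsection{The Yang--Baxter algebra}
\begin{definition}
The \emph{Yang--Baxter algebra} $\YB$ is the ring with generators $T_{ij}^{(r)}$, for $i,j\in[m]$ and $r\ge0$, and relations
\begin{equation}\label{RTT}
R_{12}(x,y)T_1(x)T_2(y)=T_2(y)T_1(x)R_{12}(x,y).
\end{equation}
Here $T_{ij}(x)=\sum_rT_{ij}^{(r)}x^r$, and \eqref{RTT} is an identity of power series in $x$ and $y$.
\end{definition}

By the Yang--Baxter equation, the monodromy matrix defines a representation $\rho_N\colon\YB\to\End_\bP(\V_N)$. We use the same letters for the generators and their images. Let $\langle a>b\rangle$ stand for $1+\beta x$ if $a>b$ and for $1+\beta y$ otherwise. After multiplication by $1+\beta y$, the entries of \eqref{RTT} are
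\begin{multline}\label{comp}
\langle j>i\rangle\,T_{jk}(x)T_{il}(y)+\chi_{i>j}\,(x-y)\,T_{ik}(x)T_{jl}(y)\\
=\langle k>l\rangle\,T_{jk}(y)T_{il}(x)+\chi_{k>l}\,(x-y)\,T_{jl}(y)T_{ik}(x).
\end{multline}
The algebra is graded by the length of monomials, $\YB=\bigoplus_k\YB^k$. The relations in degree $k$ are spanned by the coefficients of the entries of
\begin{equation}\label{braid}
\check R_a(x_a,x_{a+1})\,\mathbf T(\bx)=\mathbf T(s_a\bx)\,\check R_a(x_a,x_{a+1}),\qquad 1\le a<k,
\end{equation}
where $s_a$ exchanges $x_a$ and $x_{a+1}$.

We call a monomial $T_{i_1j_1}^{(r_1)}\cdots T_{i_kj_k}^{(r_k)}$ \emph{ordered} if $(i_1,r_1)\le\dots\le(i_k,r_k)$ lexicographically. There is no condition on $j_1,\dots,j_k$.

\begin{lemma}\label{span}
The ordered monomials span $\YB$.
\end{lemma}
\begin{proof}
Let $i>j$, and let $U$ be the span of all products of a generator from row $j$ with a generator from row $i$, in this order. By \eqref{comp}, the series $(x-y)T_{ik}(x)T_{jl}(y)$ vanishes in $(\YB/U)[[x,y]]$. Multiplication by $x-y$ is injective there, so all $T^{(r)}_{ik}T^{(s)}_{jl}$ lie in $U$. Thus we can sort the row indices. For $i=j$, the coefficient of $x^ry^s$ in \eqref{comp} expresses $T_{ik}^{(r)}T_{il}^{(s)}-T_{ik}^{(s)}T_{il}^{(r)}$ through products from row $i$ with smaller sum of superscripts. So we can sort the superscripts within each row, by induction on their sum.
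\end{proof}

\subsection{Truncations}
Fix $N$, and put $e=\Delta T_{22}^{(N)}\in\Lambda\otimes\YB$. Let $\YB_N^\circ$ be the quotient of $\Lambda\otimes\YB$ by the relations
\begin{align}
&T_{ij}^{(r)}=0\quad\text{if $r>N$, or if $r=N$ and $i>j$},\tag{Y1}\label{Y1}\\
&T_{11}(x)\,e=e,\qquad T_{ik}(x)\,e=\delta_{ik}\,c(x)\,e\quad\text{for $i\ge2$ and all $k$}.\tag{Y2}\label{Y2}
\end{align}
Over $\YB_N^\circ$ consider the polynomial
\[
\Theta(x_1,\dots,x_N)=\sum_{\bj\in[m]^N}T_{\one\bj}(\bx)\,e\,T_{\bj\one}(\bx).
\]
It is the $(\one,\one)$-entry of $\mathbf T(\bx)\,e\,\mathbf T(\bx)$. Each $\check R_a$ is invertible and fixes $v_\one$ as well as the dual basis vector, so $\Theta$ is symmetric by \eqref{braid}. It can therefore be evaluated at $\bx=\bt=(t_1,\dots,t_N)$. The result is an element of the two-sided ideal of $\YB_N^\circ$ generated by $e$.

\begin{definition}
The \emph{truncated Yang--Baxter algebra} $\YB_N$ is the quotient of $\YB_N^\circ$ by the relation
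\begin{equation}\tag{Y3}\label{Y3}
\Theta(\bt)=1.
\end{equation}
\end{definition}

By Lemmas~\ref{vacuum} and \ref{inverse}, the $\Lambda$-linear extension of $\rho_N$ factors through $\YB_N$. The next lemma is the basis of both presentations.

\begin{lemma}\label{corner}
In $\YB_N^\circ$ we have $e^2=e$ and $e\,\YB_N^\circ\,e=\Lambda e$.
\end{lemma}
\begin{proof}
The coefficient of $x^N$ in $T_{22}(x)e=c(x)e$ gives $e^2=e$. The coefficient of $x^{N+1}$ in \eqref{comp} with $i=k=2$ and $j=1$ gives
\[
T_{22}^{(N)}T_{1l}(y)=\delta_{1l}\bigl(T_{11}(y)T_{22}^{(N)}+\beta\,T_{12}(y)T_{21}^{(N)}\bigr).
\]
By \eqref{Y1} and \eqref{Y2} this says $eT_{1l}(y)=\delta_{1l}\,e$. Now place an ordered monomial between two copies of $e$. Its factors from row $1$ act by scalars on the left copy. Its remaining factors act by scalars on the right copy, by \eqref{Y2}. We conclude with Lemma~\ref{span}.
\end{proof}

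\section{The $R$-matrix from the geometry of partial flag varieties}

\subsection{The convolution algebra}\label{basics}
Let $X$ be the variety of flags $0=F_0\subset F_1\subset\dots\subset F_m=\C^N$, where equalities are allowed. Its components $X_\bd$ are indexed by the compositions $\bd$ of $N$ with $d_k=\dim F_k/F_{k-1}$. Let $G=\mathrm{GL}_N$, let $A$ be the diagonal torus, and let $\C^N=\C_1\oplus\dots\oplus\C_N$ be the decomposition into coordinate lines.

The Euler class $\eu(L)$ of a line bundle is $c_1(L)$ in cohomology and $1-[L^{-1}]$ in $K$-theory, so that $\eu(L\otimes L')=\eu(L)\oplus\eu(L')$. With $t_a=\eu(\C_a)$ we have $\h_A(\mathrm{pt})=\bP$ and $\h_G(\mathrm{pt})=\Lambda$. In $K$-theory $\Delta$ is the class of $(\det\C^N)^{-1}$.

The \emph{convolution algebra} is $\cC_N=\h_G(X\times X)$. We use the following standard facts, see \cite[Chapters 5 and 6]{CG} and \cite{AF}. Restriction to the standard flags identifies $H:=\h_G(X)$ with $\bigoplus_\bd\bP^{\fS_\bd}$, where $\fS_\bd$ is the Young subgroup. This is a free $\Lambda$-module. We have $\h_A(X)=\bP\otimes_\Lambda H$, and the Weyl group $\fS_N$ acts through the first factor. By the K\"unneth formula and Poincar\'e duality, convolution gives $\cC_N=\End_\Lambda(H)$. Consequently
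\begin{equation}\label{descent}
\End_\bP(\h_A(X))=\bP\otimes_\Lambda\cC_N,
\end{equation}
and $\cC_N$ is the centraliser of $\fS_N$ in this algebra.

Put $E^a=\C_a\oplus\dots\oplus\C_N$. For $w\in[m]^N$ let $\Omega_w$ be the closure of the Schubert cell
\[
\bigl\{F\in X\ \big|\ \dim F_k\cap E^a=\#\{b\ge a\mid w_b\le k\}\text{ for all }k,a\bigr\}.
\]
In $K$-theory the class of a variety means the class of its structure sheaf. Schubert varieties have rational singularities, \cite{Br}, and a proper birational map between varieties with rational singularities sends the class of the source to the class of the target. The classes $[\Omega_w]$ form a $\bP$-basis of $\h_A(X)$, and we identify
\[
\V_N=\h_A(X),\qquad v_w=[\Omega_w].
\]
If $w$ is weakly increasing, its cell is open and contains the standard flag of its component. The coefficient of $v_w$ in any class is then the restriction of the class to that flag.

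\subsection{Wall-crossing}
\begin{proposition}\label{weyl}
The simple transposition $s_a\in\fS_N$ acts on $\h_A(X)$ by
\[
f\,v_w\longmapsto s_a(f)\,\check R_a(t_{a+1},t_a)\,v_w,\qquad f\in\bP.
\]
\end{proposition}
\begin{proof}
Let $B$ be the stabiliser of the flag $E^\bullet$, and let $B_a$ be the stabiliser of all $E^b$ with $b\ne a+1$. Then $B_a/B=\mathbb P(\C_a\oplus\C_{a+1})$. If $\xi$ is the Euler class of the tautological line bundle, the base point has class $p=t_a\ominus\xi$. The other fixed point has class
\[
t_{a+1}\ominus\xi=p+u(1+\beta p),\qquad u=t_{a+1}\ominus t_a.
\]
Pull this identity back to $Y=B_a\times_B\Omega_w$ and push it forward along the action map $f\colon Y\to X$. We obtain
\[
[s_a\Omega_w]=[\Omega_w]+u\bigl(f_*[Y]+\beta[\Omega_w]\bigr).
\]
If $w_a>w_{a+1}$, then $f$ is birational onto $\Omega_{s_aw}$. Otherwise $\Omega_w$ is $B_a$-stable, $f$ is a $\mathbb P^1$-bundle over it, and $f_*[Y]=-\beta[\Omega_w]$. In both cases the bracket is $\theta$ applied to the factors $a,a+1$ of $v_w$.
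\end{proof}

\begin{corollary}\label{wall}
\begin{enumerate}
\item Exchange $\C_a$ and $\C_{a+1}$ in the ordering of the coordinate lines, and read words in the new order. Then coordinates in the new Schubert basis are obtained from the old ones by applying $\check R_a(t_a,t_{a+1})$.
\item An operator $\phi(\bt)\in\End_\bP(\V_N)$ lies in $\cC_N$ if and only if
\[
\check R_a(t_a,t_{a+1})\,\phi(\bt)=\phi(s_a\bt)\,\check R_a(t_a,t_{a+1})\quad\text{for all }a.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The new Schubert varieties are the $s_a\Omega_w$, and $\check R_a(t_a,t_{a+1})$ is the inverse of $\check R_a(t_{a+1},t_a)$. The condition in (2) says that $\phi$ commutes with $\fS_N$.
\end{proof}

\section{The Yang--Baxter algebra via convolution}

\subsection{The geometric monodromy matrix}
Let $\C_0$ be one more line, scaled by a further torus $\C^*$, and put $x=\eu(\C_0)$. Let $X^+$ be the variety of $m$-step flags in $\C^N\oplus\C_0$. For $j\in[m]$ define
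\[
Z_j=\bigl\{(F,F^+)\in X\times X^+\ \big|\ F_k\subset F_k^+\text{ and }\dim F^+_k/F_k=\chi_{k\ge j}\text{ for all }k\bigr\},
\]
with projections $p_j$ to $X$ and $q_j$ to $X^+$. Choosing $F^+_{m-1},\dots,F^+_j$ in turn shows that $p_j$ is a tower of projective bundles. Let $\cL_j$ be $1$ in cohomology, and the class of the line bundle $(F_j^+/F_j)\otimes\C_0^{-1}$ on $Z_j$ in $K$-theory.

\begin{definition}
Put $\Phi_j=q_{j*}\,p_j^*$ and $\Psi_i=p_{i*}(\cL_i\cdot q_i^*(-))$. The \emph{geometric monodromy matrix} has the entries $\Psi_i\Phi_j$, acting on $\h_{A\times\C^*}(X)=\V_N\otimes\cO$.
\end{definition}

All these data are $G\times\C^*$-equivariant, so $\Psi_i\Phi_j\in\cC_N\otimes\cO$. Let $I_N\subset\YB$ be the two-sided ideal generated by $T_{22}^{(N)}$.

\begin{theorem}\label{main}
Let $m\ge2$ and $N\ge0$.
\begin{enumerate}
\item We have $T_{ij}(x)=\Psi_i\Phi_j$ for all $i,j$. In particular $\rho_N(\YB)\subset\cC_N$.
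\item We have $\cC_N=\bigcup_{s\ge0}\Delta^s\rho_N(I_N)$. In particular, in cohomology the ring homomorphism $\rho_N\colon\YB\to\cC_N$ is surjective.
\item The map $\rho_N$ induces an isomorphism of $\Lambda$-algebras $\YB_N\cong\cC_N$. That is, $\Lambda\otimes\YB\to\cC_N$ is surjective and its kernel is generated by \eqref{Y1}, \eqref{Y2} and \eqref{Y3}.
\end{enumerate}
\end{theorem}

Extending scalars to $\bP$ gives the torus equivariant version, which is the setting of \cite{GKS}. The powers of $\Delta$ in (2) cannot be avoided in $K$-theory when $N\ge1$: the matrix entries of $T(x)$ are polynomials in $x$ and the $\bar t_a$, and $\Delta$ is not.

\subsection{Proof of part (1)}
We need a second family of correspondences,
\[
Z'_j=\bigl\{(F,F^+)\ \big|\ F^+_k\subset F_k\oplus\C_0\text{ has codimension }\chi_{k<j}\text{ for all }k\bigr\},
\]
with projections $p'_j,q'_j$. Choosing $F^+_1,\dots,F^+_{j-1}$ in turn shows that $p'_j$ is again a tower of projective bundles. Put $\Phi'_j=q'_{j*}\,p_j'^*$. Denote the Schubert varieties of $X^+$ by $\Omega_{jw}$ for the ordering $\C_0,\C_1,\dots,\C_N$, and by $\Omega'_{wj}$ for the ordering $\C_1,\dots,\C_N,\C_0$.

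\begin{lemma}\label{schubert}
We have $\Phi_j[\Omega_w]=[\Omega_{jw}]$ and $\Phi'_j[\Omega_w]=[\Omega'_{wj}]$.
\end{lemma}
\begin{proof}
The cell of $jw$ consists of the flags $F^+$ such that $F^+\cap\C^N$ lies in the cell of $w$, and such that $F_k^+\subset\C^N$ exactly for $k<j$. Over the cell of $w$, the dense open subset of $Z_j$ given by $F_j^+\not\subset\C^N$ maps isomorphically onto it. Hence $p_j^{-1}(\Omega_w)\to\Omega_{jw}$ is birational, and its source has rational singularities because $p_j$ is smooth. The second claim is proved in the same way. One uses the image of $F^+$ in $(\C^N\oplus\C_0)/\C_0$ and the open condition $\C_0\not\subset F^+_{j-1}$.
\end{proof}

\begin{lemma}\label{dual}
We have $\Psi_i\Phi'_j=\delta_{ij}$.
\end{lemma}
\begin{proof}
The map $q_i$ is equivariant for the stabiliser of $\C^N$ in $\mathrm{GL}_{N+1}$, and $q'_j$ is equivariant for the stabiliser of $\C_0$. The Lie algebras of these two groups span $\mathfrak{gl}_{N+1}$, so $q_i$ and $q'_j$ are transversal. Therefore $\Psi_i\Phi'_j$ is the convolution operator given by the class $\cL_i$ on $Y=Z_i\times_{X^+}Z'_j$. A point of $Y$ is a triple of flags with
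\[
F_k\subset F_k^+\subset F'_k\oplus\C_0 .
\]
This forces $F_k\subset F'_k$ and $\dim F'_k/F_k=\chi_{k\ge i}-\chi_{k\ge j}$. So $Y$ is empty for $i>j$. For $i=j$ it is the diagonal, and $\cL_i$ is trivial on it.

Let $i<j$. The pairs $(F,F')$ with these incidences form a smooth variety $W$, which carries line bundles $\ell_k=F'_k/F_k$ for $i\le k<j$. It suffices to show that $\cL_i$ pushes forward to zero on $W$. The flag $F^+$ is determined by the lines $\gamma_k=F_k^+/F_k\subset\ell_k\oplus\C_0$. Thus $Y$ lies in the fibre product over $W$ of the $j-i$ bundles $\mathbb P(\ell_k\oplus\C_0)$. It is the zero scheme of the $j-i-1$ maps
\[
\gamma_k\longrightarrow(\ell_{k+1}\oplus\C_0)/\gamma_{k+1},\qquad i\le k\le j-2 .
\]
At a point of $W$, the map $\ell_k\to\ell_{k+1}$ is either an isomorphism or zero. In the first case the $k$th equation identifies $\gamma_k$ with $\gamma_{k+1}$. In the second it says that $\gamma_k=\ell_k$ or $\gamma_{k+1}=\C_0$. Hence every fibre of $Y\to W$ is a chain of projective lines.

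In cohomology this already shows that the push-forward vanishes. In $K$-theory it shows that $Y$ has the expected codimension, so its structure sheaf has a Koszul resolution. After twisting by $\cL_i$, the terms are line bundles indexed by the subsets $J\subset\{i,\dots,j-2\}$. Along the fibres, $\cL_i$ has degree $-1$ in the $i$th factor, and each $k\in J$ contributes degree $-1$ in the factors $k$ and $k+1$. So every term has degree $-1$ in some factor: the $i$th if $J$ is empty, and the factor $\max J+1$ otherwise. All terms therefore push forward to zero.
\end{proof}

Now move $\C_0$ from the first to the last place by $N$ adjacent exchanges. By Corollary~\ref{wall}(1), Schubert coordinates are transformed by $\check R_N(x,t_N)\cdots\check R_1(x,t_1)$. This operator is $T(x)$ followed by the cyclic shift which moves the first tensor factor to the end. By Lemma~\ref{schubert} we get
\[
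\Phi_j=\sum_k\Phi'_k\,T_{kj}(x).
\]
Applying $\Psi_i$ and using Lemma~\ref{dual} proves part (1). \qed

\subsection{Proof of parts (2) and (3)}
Let $\cY=\rho_N(\YB)$. By Lemma~\ref{inverse}, the operator $T_{\one\bj}(\bt)\,e\,T_{\bi\one}(\bt)$ is the matrix unit sending $v_\bi$ to $v_\bj$. Hence $\cY e\cY$ spans $\End_\bP(\V_N)$ over $\bP$. Applying a $\Lambda$-linear retraction $\bP\to\Lambda$ to \eqref{descent} gives
\begin{equation}\label{full}
\cC_N=\cY\,\Lambda e\,\cY,
\end{equation}
where products of subsets denote additive spans.

Let $\Lambda^\circ\subset\Lambda$ be the subring generated by the coefficients of $c(x)$. It contains $\Delta^{-1}$, and $\Lambda=\Lambda^\circ[\Delta]$. Since $\rho_N(T_{22}^{(N)})=\Delta^{-1}e$ and $T_{22}(x)e=c(x)e$, we have
\begin{equation}\label{ideal}
\rho_N(I_N)\supset\cY\,(\Delta^{-1}\Lambda^\circ e)\,\cY .
\end{equation}
Together with \eqref{full} this proves (2), and the surjectivity in (3).

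Let $J$ be the kernel of $\YB_N\to\cC_N$. By Lemma~\ref{corner} we have $eJe\subset\Lambda e\cap J$. This is zero, because $\Lambda e$ acts faithfully on $\bP v_\one$. By \eqref{Y3} we have $1\in\YB_N\,e\,\YB_N$. Therefore $J\subset\YB_N\,(eJe)\,\YB_N=0$. \qed

\begin{remark}
In cohomology one can do without the scalars $\Lambda$. Put $e=T_{22}^{(N)}\in\YB$, and impose \eqref{Y1}, $e^2=e$, and \eqref{Y2} with $T_{22}(x)$ in place of $c(x)$. The coefficients of $T_{22}(x)$ commute by \eqref{comp}. So $c(x)\mapsto T_{22}(x)e$ defines a homomorphism from $\Lambda$ to the corner ring of $e$. The polynomial $\sum_\bj T_{\one\bj}(\bx)\otimes T_{\bj\one}(\bx)$ is symmetric for the same reason as $\Theta$. Hence \eqref{Y3} makes sense, with the symmetric functions of $\bt$ placed next to $e$. The proofs of Lemma~\ref{corner} and of part (3) apply unchanged, so these relations generate the kernel of $\rho_N\colon\YB\to\cC_N$.
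\end{remark}

\section{A quadratic presentation}

\subsection{The inverse monodromy matrix}
We now trade \eqref{Y3} for relations which involve $T(x)^{-1}$.

\begin{definition}
Let $\Q_N$ be the $\Lambda$-algebra obtained from $\YB_N^\circ$ by adjoining the coefficients of an $m\times m$ matrix polynomial $S$ of degree at most $N$, subject to
\begin{align}
&S(\bar x)\,T(x)=T(x)\,S(\bar x)=1,\tag{Q1}\label{Q1}\\
&T_{i2}(x)\,S_{11}(\bar x)\equiv0\pmod{c(x)}\qquad\text{for }i\ge2.\tag{Q2}\label{Q2}
\end{align}
\end{definition}

Both conditions are read in $\Q_N\otimes\cO$. As $1+\beta x$ is invertible modulo $c(x)$, the quotient of $\Lambda\otimes\cO$ by $c(x)$ is $\Lambda[x]/(c(x))$, which is free of rank $N$. So $\Q_N$ has finitely many generators and relations over $\Lambda$. The relations \eqref{RTT}, \eqref{Y1}, \eqref{Y2}, \eqref{Q1} and \eqref{Q2} all have degree at most two.

By Corollary~\ref{wall}(2), the coefficients of the inverse monodromy matrix lie in $\cC_N$. They satisfy \eqref{Q2} by Lemma~\ref{inverse}(2). We obtain a surjection $\pi\colon\Q_N\to\cC_N$.

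\begin{theorem}\label{quadratic}
The map $\pi\colon\Q_N\to\cC_N$ is an isomorphism.
\end{theorem}

The main point is to show, without \eqref{Y3}, that $e$ generates the unit ideal. We do this in two steps.

\subsection{Nilpotency and highest weight vectors}
\begin{lemma}\label{nil}
In $\Q_N$, every product of $N+1$ coefficients of the $T_{i1}(x)$ with $i\ge2$ is zero. Every product of $N+2$ coefficients of the $T_{1k}(x)$ with $k\ge2$ is zero.
\end{lemma}
\begin{proof}
Put $z=\bar y$ and $u=x\ominus y=x+(1+\beta x)z$. From \eqref{RTT} and \eqref{Q1} we get
\[
S_2(z)R_{12}(x,y)T_1(x)=T_1(x)R_{12}(x,y)S_2(z).
\]
By \eqref{R}, the entries of this identity are
\begin{multline*}
\delta_{il}\sum_a(1+\beta u\chi_{a>l})S_{ja}(z)T_{ak}(x)+\chi_{i>l}\,u\,S_{jl}(z)T_{ik}(x)\\
=\delta_{jk}\sum_a(1+\beta u\chi_{k>a})T_{ia}(x)S_{al}(z)+\chi_{k>j}\,u\,T_{ik}(x)S_{jl}(z).
\end{multline*}
For $k=l=1<i$ this reads
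\begin{equation}\label{mixed1}
u\,S_{j1}(z)T_{i1}(x)=\delta_{j1}\sum_aT_{ia}(x)S_{a1}(z).
\end{equation}
For $v\in\Q_N$ let $\deg v\le N$ be the largest degree in $z$ of the polynomials $S_{j1}(z)v$, $j\in[m]$. If they all vanish, then $v=\sum_jT_{1j}(x)S_{j1}(\bar x)v=0$. The element $u$ has degree one in $z$, and its leading coefficient $1+\beta x$ is not a zero divisor in $\Q_N[x]$. So \eqref{mixed1} shows that left multiplication by a coefficient of $T_{i1}(x)$ lowers $\deg$. This proves the first claim.

Next put $\tilde S_{11}=S_{11}$ and $\tilde S_{1a}(z)=(1+\beta z)S_{1a}(z)$ for $a\ge2$. Since $1+\beta u=(1+\beta x)(1+\beta z)$, the case $i=j=1<k$ gives
\[
u\,T_{1k}(x)\tilde S_{1l}(z)=\delta_{1l}\Bigl(\tilde S_{11}(z)T_{1k}(x)+(1+\beta x)\sum_{a\ge2}\tilde S_{1a}(z)T_{ak}(x)\Bigr).
\]
Hence right multiplication by a coefficient of $T_{1k}(x)$ lowers the largest degree of the polynomials $v\tilde S_{1l}(z)$. This degree is at most $N+1$. If these polynomials all vanish, then $v=\sum_lvS_{1l}(\bar x)T_{l1}(x)=0$. The second claim follows.
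\end{proof}

\begin{lemma}\label{hw}
Let $M$ be a $\Q_N$-module, and let $U\subset M$ be a $\Lambda$-submodule which is stable under the coefficients of $T(x)$. If $eU=0$, then $U=0$.
\end{lemma}
\begin{proof}
Suppose $U\ne0$. By Lemma~\ref{nil},
\[
W=\{v\in U\mid T_{i1}(x)v=0\text{ for all }i\ge2\}
\]
is nonzero. For $v\in W$, relation \eqref{Q1} gives $v=S_{11}(\bar x)T_{11}(x)v$. So for $i\ge2$ the polynomial
\[
T_{i2}(x)v=T_{i2}(x)S_{11}(\bar x)\,T_{11}(x)v
\]
is divisible by $c(x)$, by \eqref{Q2}. Its degree is less than $N$, by \eqref{Y1} if $i>2$ and because $ev=0$ if $i=2$. Therefore
\begin{equation}\label{col2}
T_{i2}(x)W=0\qquad\text{for }i\ge2.
\end{equation}
Relation \eqref{comp} with $j=k=1$, $l=2$ and $i\ge2$ is
\[
(x-y)T_{i1}(x)T_{12}(y)=(1+\beta y)\bigl(T_{11}(y)T_{i2}(x)-T_{11}(x)T_{i2}(y)\bigr).
\]
With \eqref{col2} it shows that $W$ is stable under the coefficients of $T_{12}(y)$. By Lemma~\ref{nil}, some nonzero $v\in W$ is killed by $T_{12}(x)$. The whole second column of $T(x)$ then kills $v$. This contradicts $v=\sum_aS_{2a}(\bar x)T_{a2}(x)v$.
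\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
Let $\cY'$ be the image of $\YB_N^\circ$ in $\Q_N$, and let $J=\ker\pi$. The submodule $U=J\cap\cY'e$ satisfies $eU\subset J\cap\Lambda e=0$ by Lemma~\ref{corner}. So $U=0$ by Lemma~\ref{hw}. Since $\pi(\cY')=\cC_N$ by Theorem~\ref{main}, the map $\pi$ identifies $\cY'e$ with $\cC_Ne$.

It follows that $T(x)$ acts bijectively on $V\otimes\cY'e\otimes\cO$. Its inverse there is the restriction of $S(\bar x)$, so the coefficients of $S$ preserve $\cY'e$. Thus $\Q_Ne=\cY'e$, and $Je\subset J\cap\cY'e=0$.

Finally, $e$ kills the module $\Q_N/\Q_Ne\Q_N$, which is therefore zero by Lemma~\ref{hw}. Hence $J=J\,\Q_Ne\Q_N=0$.
\end{proof}

\begin{remark}
None of \eqref{Q1}, \eqref{Q2}, \eqref{Y2} can be left out for $N\ge1$. Without \eqref{Q1} we could take $T=S=0$. Without \eqref{Q2} we could take the monodromy matrix of a shorter chain. Without \eqref{Y2} we could multiply $T(x)$ on the right by $\operatorname{diag}(-1,1,\dots,1)$.
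\end{remark}

\section{Letting $N$ vary}

\subsection{Duality}
In this section the equivariant parameters of $\cC_k$ are called $x_1,\dots,x_k$, and we expand all matrix entries as power series at $\bx=0$. For $\phi\in\cC_k$ let $\phi_{\bi\bj}$ be the coefficient of $v_\bi$ in $\phi v_\bj$. The condition in Corollary~\ref{wall}(2) has the same form as \eqref{braid}. So there is a well-defined pairing $\YB^k\times\cC_k\to\Z$ with
\[
\bigl\langle T_{i_1j_1}^{(r_1)}\cdots T_{i_kj_k}^{(r_k)},\phi\bigr\rangle=\text{the coefficient of $\bx^\br$ in }\phi_{\bi\bj}.
\]
Let $\cC_k^{\ge n}$ be the two-sided ideal of operators whose entries vanish to order at least $n$ at $\bx=0$. A linear form $\cC_k\to\Z$ is called \emph{continuous} if it kills some $\cC_k^{\ge n}$.

\begin{theorem}\label{stable}
\begin{enumerate}
\item The ordered monomials form a $\Z$-basis of $\YB$.
\item The pairing identifies $\YB^k$ with the group of continuous linear forms on $\cC_k$.
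\item The homomorphism $(\rho_N)_N\colon\YB\to\prod_{N\ge0}\cC_N$ is injective. In cohomology, its composition with the projection to $\prod_{N\le K}\cC_N$ is surjective for every $K$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1) and (2)]
Since $\V_k=\bP\otimes_\Lambda H$ with $H$ free, the $\Lambda$-linear forms on $H$ span the dual of $\V_k$ over $\bP$. Hence for each word $\bj$ there is a $\Lambda$-linear form $\psi_\bj\colon H\to\Lambda$ whose $\bP$-linear extension satisfies
\[
\psi_\bj(v_{\bj'})|_{\bx=0}=\delta_{\bj\bj'}.
\]
Take an ordered monomial with data $(\bi,\br,\bj)$, and let $\bd$ be the content of the weakly increasing word $\bi$. Let $f_\br\in\bP^{\fS_\bd}=\h_G(X_\bd)$ be the sum of the $\fS_\bd$-orbit of $\bx^\br$. Define $\phi\in\End_\Lambda(H)=\cC_k$ by $\phi(\alpha)=\psi_\bj(\alpha)f_\br$. By the last sentence of Section~\ref{basics},
\[
\phi_{\bi'\bj'}=\delta_{\bi\bi'}\,f_\br(\bx)\,\psi_\bj(v_{\bj'})\qquad\text{for weakly increasing }\bi'.
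\]
So $\phi$ pairs to $1$ with the chosen monomial, and to $0$ with every other ordered monomial $(\bi',\br',\bj')$ such that $|\br'|\le|\br|$. Here $|\br|=\sum_ar_a$.

Let $U_n\subset\YB^k$ be the span of the ordered monomials with $|\br|<n$. By the unitriangularity just shown, these monomials are linearly independent, and $\cC_k\to\operatorname{Hom}(U_n,\Z)$ is surjective. With Lemma~\ref{span} this proves (1), and shows that $\YB^k$ embeds into the continuous forms.

Conversely, the finitely many monomials of length $k$ with $|\br|<n$ lie in some $U_{n'}$. The annihilator of $U_{n'}$ is then contained in $\cC_k^{\ge n}$. So a form which kills $\cC_k^{\ge n}$ factors through $\operatorname{Hom}(U_{n'},\Z)$, and is given by an element of $U_{n'}$.
\end{proof}

\subsection{Faithfulness}
Fix $K$ and $n$, and put $\bar\cC=\prod_{k\le K}\cC_k/\cC_k^{\ge n}$. This ring is finitely generated as an abelian group. The monodromy matrices for $k\le K$, with spectral parameter $t$, combine to an invertible matrix $T(t)$ over $\bar\cC[[t]]$.

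\begin{lemma}\label{dense}
The ring $\bar\cC$ is generated by the coefficients of $T(t)$. It is also generated by the coefficients of $T(t)^{-1}$.
\end{lemma}
\begin{proof}
Since $1-\Delta^{-1}$ vanishes at $\bx=0$, the element $\Delta$ is a polynomial in $\Delta^{-1}$ modulo terms of order $n$. So $\Delta^{-1}\Lambda^\circ$ and $\Lambda$ agree modulo such terms. By \eqref{full} and \eqref{ideal}, the ideal $I_k$ therefore maps onto $\cC_k/\cC_k^{\ge n}$. On the other hand $\rho_{k'}(I_k)=0$ for $k'<k$, because $T(t)$ has degree at most $k'$ on $\V_{k'}$. We can thus match any element of $\bar\cC$ in the components $k=0,1,\dots,K$, one after the other. This proves the first claim.

Let $\mathcal S\subset\bar\cC$ be the subring generated by the coefficients of $T(t)^{-1}$. The matrix $T(0)$ lies in a ring which is finitely generated as an abelian group. It is therefore integral over $\Z$, and hence a polynomial in $T(0)^{-1}$. So $T(t)^{-1}$ is invertible over $\mathcal S[[t]]$, and $\mathcal S$ contains the coefficients of $T(t)$.
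\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}(3)]
In cohomology $\rho_k(I_k)=\cC_k$. The first paragraph of the preceding proof then gives the asserted surjectivity, without passing to a quotient.

For injectivity, consider a lattice with rows $1,\dots,k$ and columns $1',\dots,N'$. Operators acting in disjoint factors commute, so we may collect the $R$-matrices in $\rho_N(\mathbf T(\bx))$ by columns:
\[
\rho_N(\mathbf T(\bx))=\Gamma_{N'}(t_N)\cdots\Gamma_{1'}(t_1),\qquad
\Gamma_{b'}(t)=R_{1b'}(x_1,t)\cdots R_{kb'}(x_k,t).
\]
By \eqref{unitary}, $\Gamma(t)$ is the inverse of the monodromy matrix $T(t)$ of the chain $\V_k$ with parameters $x_1,\dots,x_k$. Write $\Gamma_{ab}(t)=\sum_s\Gamma_{ab}^{(s)}t^s$ with $\Gamma^{(s)}_{ab}\in\cC_k$. For $y\in\YB^k$, the coefficient of $t_1^{s_1}\cdots t_N^{s_N}$ in the $(w',w)$-entry of $\rho_N(y)$ is then
\begin{equation}\label{rowcol}
\bigl\langle y,\ \Gamma^{(s_N)}_{w'_Nw_N}\cdots\Gamma^{(s_1)}_{w'_1w_1}\bigr\rangle .
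\end{equation}

Now let $y=\sum_{k\le K}y_k$, with $y_k\in\YB^k$, satisfy $\rho_N(y)=0$ for all $N$. For large $n$, the rule $(\phi_k)_k\mapsto\sum_k\langle y_k,\phi_k\rangle$ defines a linear form on $\bar\cC$. By \eqref{rowcol} this form vanishes on all monomials in the coefficients of $T(t)^{-1}$. By Lemma~\ref{dense} it is zero. Hence each $y_k$ pairs to zero with all of $\cC_k$, and $y=0$ by part (2).
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[AF]{AF} D.~Anderson and W.~Fulton, \emph{Equivariant Cohomology in Algebraic Geometry}, Cambridge University Press, 2024.

\bibitem[AM]{AM} S.~Arkhipov and M.~Mazin, \emph{Equivariant $K$-theory of the variety of partial flags}, arXiv:2205.05184.

\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric setting for the quantum deformation of $\mathrm{GL}_n$}, Duke Math. J. 61 (1990), 655--677.

\bibitem[Br]{Br} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005, 33--85.

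\bibitem[BI]{BI} J.~Brundan and V.~Ivanov, \emph{Yangians and degenerate affine Schur algebras}, arXiv:2512.04253.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem[FRT]{FRT} L.~Faddeev, N.~Reshetikhin and L.~Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990), 193--225.

\bibitem[G\"oK]{GoKo} F.~G\"ohmann and V.~Korepin, \emph{Solution of the quantum inverse problem}, arXiv:hep-th/9910253.

\bibitem[GKM]{GKM} V.~Gorbounov, C.~Korff and L.~Mihalcea, \emph{Quantum $K$-theory of Grassmannians from a Yang--Baxter algebra}, arXiv:2503.08602.

\bibitem[GKS]{GKS} V.~Gorbounov, C.~Korff and C.~Stroppel, \emph{Yang--Baxter algebras as convolution algebras: The Grassmannian case}, arXiv:1802.09497.

\bibitem[Gu]{Gu} J.~Guo, \emph{Quantum integrable model for the quantum cohomology/$K$-theory of flag varieties and the double $\beta$-Grothendieck polynomials}, arXiv:2502.03768.

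\bibitem[Hs]{Hs} Y.-H.~Hsu, \emph{A categorical action of the shifted $q=0$ affine algebra}, arXiv:2009.03579.

\bibitem[KMT]{KMT} N.~Kitanine, J.~M.~Maillet and V.~Terras, \emph{Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain}, Nuclear Phys. B 554 (1999), 647--678.

\bibitem[KV]{KV} C.~Korff and M.~Vasilev, \emph{Equivariant quantum cohomology of Grassmannians via the Clifford algebra}, arXiv:2606.06352.

\bibitem[MT]{MT} J.~M.~Maillet and V.~Terras, \emph{On the quantum inverse scattering problem}, arXiv:hep-th/9911030.

\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[MNS]{MNS} L.~Mihalcea, H.~Naruse and C.~Su, \emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory}, Int. Math. Res. Not. (2022).

\bibitem[Mo]{Mo} K.~Motegi, \emph{Yang--Baxter algebra, higher rank partition functions and $K$-theoretic Gysin map for partial flag bundles}, arXiv:2210.03965.

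\bibitem[Va]{Va} E.~Vasserot, \emph{Affine quantum groups and equivariant $K$-theory}, arXiv:math/9803024.

\end{thebibliography}
\end{document}
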